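\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{\bf A short classification of algebraic stationary surfaces
in $\R^4_1$ with total curvature $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

Ma and Wang proved that a complete algebraic stationary surface in the
Lorentz space $\R^4_1$ with $-\int K\dd M=4\pi$ is a generalized catenoid
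or a generalized Enneper surface. We give a short, self-contained proof.
The hardest step, the exclusion of surfaces with two singular ends, is
reduced by a separation of variables to the intermediate value theorem.
For non-orientable surfaces, a count of winding numbers shows that
$-\frac1{2\pi}\int K\dd M\equiv g+1\pmod 2$, where $g$ is the genus of the
oriented double cover, whether or not there are singular ends. The bound
$-\int K\dd M\ge 2\pi(g+3)$ then follows from one use of the maximum
principle.

\medskip
{\bf Keywords:} stationary surface, total Gaussian curvature, singular end,
non-orientable surface, winding number

\medskip
{\bf MSC(2020): 53A10, 53C42, 53C50}

\section{Introduction}

A spacelike surface in $\R^4_1$ whose mean curvature vector vanishes is
called \emph{stationary} (see \cite{AP} for earlier work on their
curvature). Ma, Wang and Wang \cite{MWW} developed the global theory of
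these surfaces from the representation
\begin{equation}\label{eq-W}
{\bf x}=2\,\mathrm{Re}\int\Big(\phi+\psi,\,-\ii(\phi-\psi),\,
1-\phi\psi,\,1+\phi\psi\Big)\dd h
\end{equation}
by two meromorphic Gauss maps $\phi,\psi$ and a holomorphic $1$-form
$\dd h$. The surface is \emph{algebraic} if it, or its oriented double
cover, is a compact Riemann surface with finitely many punctures at which
these data are meromorphic. Throughout, surfaces are connected, and
\emph{finite total curvature} means $\int_M|K|\dd M<\infty$.

In $\R^3$, Osserman \cite{Os} characterized the catenoid and the Enneper
surface as the complete minimal surfaces with $-\int K\dd M=4\pi$. Both
have deformations in $\R^4_1$, found in \cite{MWW} and recalled in
Examples~\ref{exa-enneper} and~\ref{exa-catenoid}. The purpose of this
paper is to give a simple proof of the main theorem of Ma and Wang
\cite{MW}.

\bigskip\noindent
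{\bf Theorem A}~~A complete, immersed, algebraic stationary surface in
$\R^4_1$ with finite total curvature $-\int K\dd M=4\pi$ is congruent to a
generalized catenoid or to a generalized Enneper surface. No non-orientable
complete, immersed, algebraic stationary surface has finite total curvature
$-\int K\dd M\le4\pi$.
\bigskip

The main obstacle is that \eqref{eq-W} fails to be an immersion where
\begin{equation}\label{eq-sing}
\phi(z)=\overline{\psi(z)}.
\end{equation}
There is a family of Weierstrass data with two singular ends which passes
every other test, and one must show that \eqref{eq-sing} has a solution for
each member of it. A signed count of solutions, of the kind used in
\cite{MWW,OCY}, gives zero here. In \cite[Appendix~A]{MW} a solution is
found by following the arguments of two functions along the curve on which
their moduli agree. This needs control of the components of that curve, and
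constructions in plane geometry which change with the position of the
parameters. We observe instead that the equation separates in polar
coordinates. The radius traces a branch of a hyperbola, the angle traces a
centrally symmetric closed curve, and the intermediate value theorem shows
that the two meet. No cases arise.

\bigskip
The study of non-orientable minimal surfaces of small total curvature goes
back to Meeks \cite{Me}, who proved a congruence for the total curvature in
$\R^3$. The non-orientable part of Theorem~A is a consequence of the next
result.

\bigskip\noindent
{\bf Theorem B}~~Let $M$ be a complete, immersed, algebraic, non-orientable
stationary surface in $\R^4_1$ with finite total curvature, and let $g$ be
the genus of its oriented double cover. Then
\[
-\frac1{2\pi}\int_MK\dd M\equiv g+1\pmod2
\qquad\text{and}\qquad
-\int_MK\dd M\ge2\pi(g+3).
\]

The inequality is Theorem~B of \cite{MW}; the case of total curvature
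$6\pi$ is studied further in \cite{Ma}. The congruence is proved in
\cite{MW} when all ends are regular, by a cup product computation due to
F.~Ding, and is left open there when singular ends occur. We obtain it in
general by counting winding numbers of $\phi-\bar\psi$. As a result, the
four types of ends which \cite{MW} excludes one by one are handled by the
congruence and a single application of the maximum principle.

The overall plan, from curvature formulas to normal forms to
\eqref{eq-sing}, is that of \cite{MW}, and so is the idea of applying the
maximum principle to a null coordinate. The curvature formulas and the
classification for regular ends are due to \cite{MWW}. We include short
proofs of both, so that no result of \cite{MWW} or \cite{MW} is assumed.

Section~2 contains the general formulas. Section~3 treats orientable
surfaces and Section~4 non-orientable ones. The lemma on \eqref{eq-sing} is
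proved in Appendix~A, and the lemma on winding numbers in Appendix~B.

\section{Preliminary}

We identify a point of $\R^4_1$ with the Hermitian matrix
\[
X=\frac12\begin{pmatrix}x_4-x_3&x_1+\ii x_2\\
x_1-\ii x_2&x_4+x_3\end{pmatrix},\qquad
\langle{\bf x},{\bf x}\rangle=x_1^2+x_2^2+x_3^2-x_4^2=-4\det X .
\]
An oriented stationary surface is a conformal harmonic immersion of a
Riemann surface $M$, which is necessarily non-compact. Thus
$\partial X=X_z\dd z$ is holomorphic and has determinant zero. After a
rotation its lower right entry is not identically zero, and we can write
\begin{equation}\label{eq-matrix}
\partial X=\begin{pmatrix}\phi\psi&\phi\\ \psi&1\end{pmatrix}\dd h,
\qquad \dd s=2|F|\,|\dd h|,\qquad F:=\phi-\bar\psi .
\end{equation}
This is \eqref{eq-W}. Let $z=u+\ii v$ and $\eta=\dd\phi/F$. Away from the
poles of $\phi$ and $\psi$ we have
\begin{equation}\label{eq-K}
-K\dd M=\Delta\log|F|\,\dd u\wedge\dd v
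=\mathrm{Re}\,\frac{4\phi_z\overline{\psi_z}}{F^2}\,\dd u\wedge\dd v
=\mathrm{Re}(-2\ii\,\dd\eta).
\end{equation}
The surface is flat if $\phi$ or $\psi$ is constant, so in this section we
take both to be non-constant.

For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in SL(2,\C)$, the Lorentz transformation $X\mapsto AX\bar A^{T}$ acts by
\begin{equation}\label{eq-trans}
\phi\mapsto\frac{a\phi+b}{c\phi+d},\qquad
\psi\mapsto\frac{\bar a\psi+\bar b}{\bar c\psi+\bar d},\qquad
\dd h\mapsto(c\phi+d)(\bar c\psi+\bar d)\dd h .
\end{equation}
So $\phi$ and $\bar\psi$ undergo the same M\"obius transformation. The
reflection $x_2\mapsto-x_2$ exchanges $\phi$ and $\psi$.

The metric is positive and finite. Since \eqref{eq-trans} can make $\phi$
and $\psi$ finite at any given point, \eqref{eq-matrix} yields the
\emph{regularity conditions}:
\begin{itemize}
\item[(R1)] $\phi\ne\bar\psi$ on $M$, as points of $\C\cup\{\infty\}$;
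\item[(R2)] the zeros of $\dd h$ on $M$ are the poles of $\phi$ and of
$\psi$, with the same orders.
\end{itemize}
From now on $M=\overline M\setminus\{p_1,\dots,p_r\}$ is algebraic, and $g$
is the genus of $\overline M$. Since $X$ is single-valued, the residue of
$\partial X$ at each end $p_j$ is Hermitian. This is the \emph{period
condition}:
\begin{itemize}
\item[(P)] $\Res\phi\,\dd h=\overline{\Res\psi\,\dd h}$, and both
$\Res\dd h$ and $\Res\phi\psi\,\dd h$ are real.
\end{itemize}

\begin{definition}[\cite{MWW}]
An end $p$ is \emph{regular} if $\phi(p)\ne\bar\psi(p)$, and then
$\ind_p=0$. Otherwise it is \emph{singular}, and we let $m,n\ge1$ be the
multiplicities of $\phi,\psi$ at $p$. A singular end is \emph{good} if
$m\ne n$. Its index is $\ind_p=m$ if $m<n$, and $\ind_p=-n$ if $m>n$.
\end{definition}

Let $p$ be a regular or good singular end, and $z$ a coordinate centered at
$p$. If $\phi,\psi$ are finite at $p$, then $|F|\asymp|z|^{|\ind_p|}$,
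where $\asymp$ means that the ratio lies between positive constants, and
$F$ has winding number $\ind_p$ about $p$. The \emph{multiplicity}
$\widetilde d$ of the end is the integer for which
\[
\dd s\asymp|z|^{-\widetilde d-1}|\dd z| .
\]
Neither $\ind_p$ nor $\widetilde d$ is changed by \eqref{eq-trans}.

\begin{lemma}\label{lem-end}
Let $p$ be an end of a complete algebraic stationary surface with finite
total curvature. Then $p$ is regular or good singular, and
$\widetilde d\ge1$. After a Lorentz transformation, $\phi\psi\,\dd h$ has a
pole of order at most $\widetilde d$ at $p$.
\end{lemma}

\begin{proof}
Suppose $p$ is singular with $m=n$. Arrange $\phi(p)=\psi(p)=0$ and put
$q=\bar\psi/\phi$. Then, with $\theta=\arg z$ and some $c\ne0$,
\[
\frac{\phi_z\overline{\psi_z}}{F^2}
=\frac{m^2+o(1)}{|z|^2}\cdot\frac{q}{(1-q)^2},\qquad
q=c\,\ee^{-2\ii m\theta}+o(1).
\]
On a thin sector about a ray on which $c\,\ee^{-2\ii m\theta}<0$, the
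factor $q/(1-q)^2$ stays close to a negative number. There
$|K|\dd M\asymp|z|^{-2}\dd u\,\dd v$ by \eqref{eq-K}, and this is not
integrable. So $p$ is regular or good singular.

In both cases we can arrange, using \eqref{eq-trans} and exchanging
$\phi,\psi$ if necessary, that $\phi(p)$ is finite and that $\psi$ and
$\psi/\phi$ vanish at $p$. Then $\dd s\asymp|\phi\,\dd h|$. Hence
$\phi\,\dd h$ has a pole of order exactly $\widetilde d+1$, while
$\psi\,\dd h$ and $\phi\psi\,\dd h$ have poles of order at most
$\widetilde d$. Completeness gives $\widetilde d\ge0$. If $\widetilde d=0$,
then $\Res\phi\,\dd h\ne0=\Res\psi\,\dd h$, contrary to (P).
\end{proof}

The last formula below is the analogue of the Jorge--Meeks formula
\cite{JM}.

\begin{theorem}[\cite{MWW}]\label{thm-GB}
A complete algebraic stationary surface with finite total curvature
satisfies
\begin{align*}
-\int_MK\dd M
&=4\pi\Big(\deg\phi-\sum_{\ind_p>0}\ind_p\Big)
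 =4\pi\Big(\deg\psi-\sum_{\ind_p<0}|\ind_p|\Big)\\
&=2\pi\Big(2g-2+\sum_{j=1}^r(\widetilde d_j+1)\Big).
\end{align*}
\end{theorem}

\begin{proof}
Arrange that no end is a pole of $\phi$ or $\psi$. We find the limit of
$\oint\eta$ over small circles about the poles and the ends. At a pole of
$\psi$ or a regular end, $\eta$ is bounded and the limit is $0$. At a pole
of $\phi$ put $c=0$, and at a singular end $p$ put $c=\phi(p)$. Then
\[
\eta=\frac1{1-q}\cdot\frac{\dd\phi}{\phi-c},\qquad
q=\frac{\bar\psi-c}{\phi-c}.
\]
At a pole of $\phi$ of order $k$ we have $q\to0$, and the limit is
$-2\pi\ii k$. At an end of positive index again $q\to0$, and the limit is
$2\pi\ii\ind_p$. At an end of negative index $q\to\infty$, and the limit is
$0$. Stokes' theorem and \eqref{eq-K} now give the first formula.
Exchanging $\phi$ and $\psi$ gives the second.

The form $\dd h$ has a pole of order $\widetilde d_j+1+|\ind_{p_j}|$ at
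$p_j$, so by (R2)
\[
2g-2=\deg\phi+\deg\psi-\sum_j\big(\widetilde d_j+1+|\ind_{p_j}|\big).
\]
Thus the third formula is the mean of the first two.
\end{proof}

\section{Orientable case and the two families of examples}

Let $M$ be an orientable surface as in Theorem~A. It is not flat, so
Theorem~\ref{thm-GB} applies and gives
\begin{gather}
\deg\phi=1+\sum_{\ind_p>0}\ind_p,\qquad
\deg\psi=1+\sum_{\ind_p<0}|\ind_p|,\label{eq-deg}\\
2g+\sum_{j=1}^r(\widetilde d_j+1)=4.\label{eq-ends}
\end{gather}
By \eqref{eq-ends} and Lemma~\ref{lem-end}, there are at most two ends. If
there are two, then $g=0$ and $\widetilde d_1=\widetilde d_2=1$.

At an end of positive index, $\psi$ has multiplicity at least $2$. Then
$\deg\psi\ge2$, and \eqref{eq-deg} requires an end of negative index. The
same holds with the signs reversed. So either all ends are regular, or
there are two singular ends with indices of opposite signs.

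If all ends are regular, then $\deg\phi=\deg\psi=1$ and $\overline M$ is
the Riemann sphere. Put one end at $z=\infty$ and the other, if there is
one, at $z=0$. By \eqref{eq-trans} arrange $\phi(\infty)=\infty$ and
$\psi(\infty)=0$. After scaling $z$,
\begin{equation}\label{eq-normal}
\phi=z+t_1,\qquad\psi=\frac c{z-t_2},\qquad c\ne0.
\end{equation}
For $\mu\ne0$ we may still apply the Lorentz transformation
$(\phi,\psi,\dd h)\mapsto(\mu\phi,\bar\mu\psi,\dd h/|\mu|)$ and take
$\mu z$ as the new coordinate. Its effect is
\begin{equation}\label{eq-scale}
(t_1,t_2,c)\mapsto(\mu t_1,\mu t_2,|\mu|^2c).
\end{equation}

\vspace{3mm}\noindent
$\bullet$~~\textbf{Case 1: one regular end.}

\begin{example}[Generalized Enneper surfaces \cite{MWW}]\label{exa-enneper}
On $M=\C$ take
\[
\phi=z+t,\qquad\psi=\frac cz,\qquad\dd h=sz\,\dd z,
\]
where $s\in\C\setminus\{0\}$ and $c=c_1+\ii c_2$. Either $t=0$ and
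$c\notin[0,\infty)$, or $t=1$ and $c_1-c_2^2+\frac14<0$.
\end{example}

In \eqref{eq-normal}, translate $z$ so that $t_2=0$, and use
\eqref{eq-scale} to make $t:=t_1$ equal to $0$ or $1$. By (R2),
$\dd h=sz\,\dd z$. Condition (R1) says that $(z+t)\bar z=\bar c$ has no
solution. For $t=0$ this means $c\notin[0,\infty)$. For $t=1$ the equation
reads $v=c_2$, $u^2+u+c_2^2-c_1=0$, so it means $c_1-c_2^2+\frac14<0$. The
surface is therefore one of those in Example~\ref{exa-enneper}.

\vspace{3mm}\noindent
$\bullet$~~\textbf{Case 2: two regular ends.}

\begin{example}[Generalized catenoids \cite{MWW}]\label{exa-catenoid}
On $M=\C\setminus\{0\}$ take
\[
\phi=z+t,\qquad\psi=\frac{-1}{z-t},\qquad
\dd h=s\,\frac{z-t}{z^2}\,\dd z,
\]
where $-1<t<1$ and $s\in\R\setminus\{0\}$.
\end{example}

By (R2), $\dd h=s(z-t_2)z^k\dd z$ for some integer $k$. The end $\infty$
has multiplicity $1$, that is, $\dd s\asymp|\dd z|$ there, so $k=-2$. At
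$z=0$ the residues of $\phi\,\dd h$, $\psi\,\dd h$, $\dd h$ and
$\phi\psi\,\dd h$ are
\[
s(t_1-t_2),\qquad0,\qquad s,\qquad cs.
\]
By (P), $t_1=t_2=:t$, and $s$ and $c$ are real. Using \eqref{eq-scale} we
make $t$ real and $c=\pm1$. If $t^2+c\ge0$, then $z=\sqrt{t^2+c}$ solves
\eqref{eq-sing}, which is impossible both on $M$ and at a regular end.
Hence $c=-1$ and $|t|<1$, as in Example~\ref{exa-catenoid}.

\vspace{3mm}\noindent
$\bullet$~~\textbf{Case 3: two singular ends.}

Put the end of positive index at $0$ and the other at $\infty$. The
multiplicities of $\phi,\psi$ there satisfy $m_0<n_0$ and
$m_\infty>n_\infty$. By \eqref{eq-deg},
\[
\deg\phi=m_0+1\le n_0\le\deg\psi=n_\infty+1\le m_\infty\le\deg\phi ,
\]
so equality holds throughout. Write $m=m_0=n_\infty$. Since
$m_\infty=\deg\phi$, the value $\phi(\infty)$ is taken nowhere else. Thus
we can arrange $\phi(0)=\psi(0)=0$ and $\phi(\infty)=\psi(\infty)=\infty$.
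The degrees and multiplicities then force
\[
\phi=\alpha z^m(z-a),\qquad\psi=\frac{\beta z^{m+1}}{z-b},\qquad
\dd h=\rho\,\frac{z-b}{z^{m+2}}\,\dd z
\]
with non-zero constants $\alpha,\beta,\rho,a,b$. Here $\dd h$ is determined
by (R2) and by $\widetilde d=1$ at $0$.

The residues of $\phi\,\dd h$ and $\psi\,\dd h$ at $0$ are
$-\alpha\rho(a+b)$ and $\beta\rho$. By (P), the number
$\kappa=\bar\beta/\alpha$ has modulus $|a+b|$. Lemma~\ref{lem-main} in
Appendix~A provides $z\ne0$ with
\[
z^m(z-a)(\bar z-\bar b)=\kappa\bar z^{m+1}.
\]
Then $z\ne b$ and $\phi(z)=\overline{\psi(z)}$, contrary to (R1). So Case~3
does not occur, and we have proved the following.

\begin{theorem}\label{thm-orientable}
An orientable, complete, immersed, algebraic stationary surface with finite
total curvature $-\int K\dd M=4\pi$ is congruent to one of the surfaces in
Examples~\ref{exa-enneper} and~\ref{exa-catenoid}.
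\end{theorem}

\section{Non-orientable stationary surfaces}

\subsection{Weierstrass data on the double cover}

Let $M$ be as in Theorem~B. Denote by $\widetilde M$ its oriented double
cover, by $\Sigma$ the compactification of $\widetilde M$, and by $I$ the
deck transformation. Then $I$ extends to an anti-holomorphic involution of
$\Sigma$. The fixed points of such an involution are never isolated, so it
has none. Hence the ends of $\widetilde M$ form pairs $p_j,I(p_j)$ for
$1\le j\le r$, where $r\ge1$ is the number of ends of $M$.

From $X\circ I=X$ we get $I^*\partial X=(\overline{\partial X})^{T}$.
Comparing entries in \eqref{eq-matrix} gives, as in \cite{MW},
\begin{equation}\label{eq-odd}
\phi\circ I=\bar\psi,\qquad\psi\circ I=\bar\phi,\qquad
\text{and so}\qquad F\circ I=-F.
\end{equation}
If one Gauss map were constant, then $F$ would vanish identically. So
Section~2 applies to $\widetilde M$. The two ends of a pair have equal
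multiplicities and opposite indices. Dividing the formulas of
Theorem~\ref{thm-GB} by $2$, we obtain
\begin{equation}\label{eq-half}
-\frac1{2\pi}\int_MK\dd M=\deg\phi-\sum_{j=1}^r|\ind_{p_j}|
=g-1+\sum_{j=1}^r(\widetilde d_j+1).
\end{equation}

\subsection{Parity and the least total curvature}

\begin{proposition}\label{prop-parity}
The integer \eqref{eq-half} is congruent to $g+1$ modulo $2$. Equivalently,
$\sum_{j=1}^r(\widetilde d_j+1)$ is even.
\end{proposition}

\begin{proof}
Arrange that no end is a pole of $\phi$ or $\psi$, and let $S\subset\Sigma$
consist of the ends and these poles. By (R1), $F$ maps $\Sigma\setminus S$
to $\C\setminus\{0\}$. By \eqref{eq-odd} and (R1), the poles of $\phi$
together with $p_1,\dots,p_r$ represent each $I$-orbit in $S$ exactly once.
The winding number of $F$ is $-k$ about a pole of $\phi$ of order $k$, and
$\ind_{p_j}$ about $p_j$. Since $F\circ I=-F$, Lemma~\ref{lem-odd} in
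Appendix~B gives $-\deg\phi+\sum_j\ind_{p_j}\equiv g+1\pmod2$.
\end{proof}

\begin{proposition}\label{prop-oneend}
It is impossible that $r=1$ and $\widetilde d_1=1$.
\end{proposition}

\begin{proof}
Otherwise, by Lemma~\ref{lem-end}, we may assume that $\phi\psi\,\dd h$ has
at most a simple pole at $p_1$. Its residue is real by (P). So the
$I$-invariant harmonic function $f=x_4-x_3$, for which
$\partial f=2\phi\psi\,\dd h$, has the form
\[
f=c\log|z|+(\text{a function harmonic at }p_1).
\]
Replacing $f$ by $-f$ if necessary, let $c\ge0$. If $c>0$, then
$f\to-\infty$ at both ends $p_1$ and $I(p_1)$. If $c=0$, then $f$ is
harmonic on all of $\Sigma$. Either way $f$ attains its maximum at a point
near which it is harmonic, so it is constant. Then
$\phi\psi\,\dd h\equiv0$, although neither Gauss map is constant.
\end{proof}

\begin{proof}[Proof of Theorems B and A]
The congruence in Theorem~B is Proposition~\ref{prop-parity}. Each term of
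the even number $\sum_j(\widetilde d_j+1)$ is at least $2$, and the sum is
not $2$ by Proposition~\ref{prop-oneend}. So it is at least $4$, and
\eqref{eq-half} gives $-\int_MK\dd M\ge2\pi(g+3)$. This proves Theorem~B.
Since $2\pi(g+3)\ge6\pi$, Theorem~A follows from
Theorem~\ref{thm-orientable}.
\end{proof}

\section{Appendix A}

The case $|\kappa|=|a+b|$ of the next lemma is equivalent to the main lemma
of \cite[Appendix~A]{MW}. Our proof uses the classical description of
confocal conics by the function $\cosh$.

\begin{lemma}\label{lem-main}
Let $m\ge1$ be an integer, and let $a,b,\kappa$ be non-zero complex numbers
with $|\kappa|\ge|a+b|$. Then there is $z\ne0$ such that
\begin{equation}\label{eq-main}
(z-a)(\bar z-\bar b)=\kappa\,\frac{\bar z^{m+1}}{z^m}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $z$ by $\nu z$ divides $a,b$ by $\nu$ and $|\kappa|$ by $|\nu|$,
so we may assume $ab=1$. Write $a=\ee^{\sigma+\ii\tau}$,
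$z=\ee^{t+\ii\theta}$ and $N=2m+1$. Expanding the product gives
\[
(z-a)(\bar z-\bar b)
=2\ee^{t+\ii\tau}\big[\cosh(t-\ii\tau)-\cosh(\sigma-\ii\theta)\big],
\]
and the right side of \eqref{eq-main} is $\kappa\ee^t\ee^{-\ii N\theta}$.
With $\lambda=\frac12\kappa\ee^{-\ii\tau}\ne0$, the equation becomes
\begin{equation}\label{eq-sep}
\cosh(t-\ii\tau)=\gamma(\theta)
:=\cosh(\sigma-\ii\theta)+\lambda\ee^{-\ii N\theta},
\end{equation}
and the hypothesis becomes
\begin{equation}\label{eq-hyp}
|\lambda|^2\ge|\cosh(\sigma+\ii\tau)|^2=\sinh^2\sigma+\cos^2\tau .
\end{equation}

We first find $\theta_0$ for which $\gamma(\theta_0)$ is real and at least
$|\cos\tau|$. By \eqref{eq-hyp}, the continuous function
\[
\xi(\theta)=\sqrt{|\lambda|^2-\sinh^2\sigma\sin^2\theta}
+\ii\sinh\sigma\sin\theta
\]
has modulus $|\lambda|$ and real part at least $|\cos\tau|$. Its argument
therefore stays in $[-\frac\pi2,\frac\pi2]$. As $\theta$ runs over
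$[-\frac\pi2,\frac\pi2]$, the argument of $\lambda\ee^{-\ii N\theta}$
changes by $N\pi\ge3\pi$, so the difference of the two arguments changes by
at least $2\pi$. Hence $\lambda\ee^{-\ii N\theta_0}=\xi(\theta_0)$ for some
$\theta_0\in[-\frac\pi2,\frac\pi2]$. The imaginary parts in
$\gamma(\theta_0)$ then cancel, and
\[
\gamma(\theta_0)=\cosh\sigma\cos\theta_0+\mathrm{Re}\,\xi(\theta_0)
\ge|\cos\tau| .
\]

Now consider the odd function
$f(\zeta)=\frac12\big(|\zeta+1|-|\zeta-1|\big)$. It equals $\min(\zeta,1)$
for real $\zeta\ge0$. Since $N$ is odd,
$\gamma(\theta_0+\pi)=-\gamma(\theta_0)$. Thus
\[
f(\gamma(\theta_0+\pi))\le-|\cos\tau|\le|\cos\tau|\le f(\gamma(\theta_0)),
\]
and $f(\gamma(\theta))=\cos\tau$ for some $\theta$. As $\cosh$ maps $\C$
onto $\C$, we can write $\gamma(\theta)=\cosh w$. Then
\[
\cos\tau=f(\cosh w)=\big|\cosh\tfrac w2\big|^2-\big|\sinh\tfrac w2\big|^2
=\cos(\mathrm{Im}\,w).
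\]
Because $\cosh$ is even and $2\pi\ii$-periodic, we may take
$\mathrm{Im}\,w=-\tau$. Then $t=\mathrm{Re}\,w$ and $\theta$ solve
\eqref{eq-sep}.
\end{proof}

\section{Appendix B}

The following elementary lemma is of Borsuk--Ulam type. The decomposition
into cross-caps is also the starting point of Ding's argument in
\cite[Appendix~B]{MW}.

\begin{lemma}\label{lem-odd}
Let $I$ be an orientation-reversing involution without fixed points on a
closed oriented surface $\Sigma$ of genus $g$, and let $S\subset\Sigma$ be
a finite $I$-invariant set. Suppose that
$F:\Sigma\setminus S\to\C\setminus\{0\}$ is continuous and $F\circ I=-F$.
Choose one point in each $I$-orbit of $S$. Then the sum of the winding
numbers of $F$ about these points is congruent to $g+1$ modulo $2$.
\end{lemma}

\begin{proof}
The winding numbers about $p$ and $I(p)$ are opposite, so the choice of
points does not matter. The surface $\Sigma/I$ is non-orientable and has
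Euler characteristic $1-g$. It is therefore obtained from a sphere $\Omega$
with $g+1$ holes by identifying antipodal points on each boundary circle.
We may assume that these circles avoid the image of $S$.

A loop in $\Sigma/I$ lifts to a closed path in $\Sigma$ exactly when it
preserves orientation. The loops of $\Omega$ do so, hence the map
$\Omega\to\Sigma/I$ lifts to $\Omega\to\Sigma$. The lift embeds the
interior of $\Omega$, and its image contains exactly one point of each
orbit of $S$. Half of a boundary circle projects to an
orientation-reversing loop, so antipodal boundary points lift to a pair
$p,I(p)$.

Consequently $F$ takes opposite values at antipodal points of each boundary
circle. Its argument changes by the same odd multiple of $\pi$ on the two
halves of the circle, so its winding number there is odd. The sum of these
$g+1$ odd numbers equals, up to sign, the sum of the winding numbers about
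the points of $S$ inside $\Omega$.
\end{proof}

\end{document}
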